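\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\title[Markov chains for damped quantum systems]{Exponentially Accurate Markov Chain Approximation of Damped Quantum Systems in the Semiclassical Limit}
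\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Lindblad equations for finitely many interacting bosonic modes that lose photons to a bath of any temperature, including zero. The Hamiltonian and any further jump operators are arbitrary polynomials or exponential polynomials. Known comparisons of Lindblad evolution with classical dynamics have errors that are powers of the effective Planck constant $h$, and they cover polynomially long times. We construct a Markov chain on classical phase space, with non-Gaussian steps, that reproduces the quantum state in trace norm with error $e^{-c/h}$ up to time $e^{c/h}$. The initial state may be any state localized in a trapping region of the classical flow. The approximation holds as soon as the time exceeds the threshold at which the bath alone makes every Wigner function nonnegative. This sharp threshold therefore survives nonlinear interactions, up to an exponentially small error.

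Paths of the chain are pseudo-orbits of the classical flow, and the large deviation rate of a step is the Keldysh action. We deduce that localized stationary states concentrate on any attractor with a dense basin, and we find the exact exponent of the switching time out of a shallow well. No detailed balance is assumed. The hypotheses are verified for driven Kerr and Bose--Hubbard models.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns nonlinear quantum oscillators coupled to a Markovian environment. Such systems model optical cavities and superconducting circuits, and their states evolve by a Lindblad equation. A basic question is whether, and for how long, this evolution can be replaced by a classical random process on phase space.

There is a natural small parameter $h$, the inverse of the typical photon number. The Wigner function of the state solves an equation with a drift of order one, a diffusion of order $h$, and terms with three or more derivatives. Dropping the last of these gives a Fokker--Planck equation. Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} proved that at fixed coupling, for mixtures of Gaussian initial states, the resulting error at time $t$ is $O(th^{1/2})$. They note that the correspondence may last much longer than their bounds show. Galkowski and Zworski \cite{GZ} obtained Hilbert--Schmidt estimates and higher order expansions, Li \cite{Li} obtained trace norm estimates, and Smith \cite{Sm} treated degenerate diffusion. All these results stop at times polynomial in $1/h$.

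Transitions between attractors take exponentially long times. On that scale the dropped terms are not small, and the Fokker--Planck equation gives wrong switching rates \cite{KD}. Seibold \cite{Sei} recently exhibited, in part numerically, two Kerr resonators with the same Fokker--Planck equation whose stationary states select different attractors. He leaves open whether a classical description with non-Gaussian noise exists. The obstacle is positivity, since a differential operator of order above two cannot generate a Markov process \cite{Paw}. For the same reason, the instanton formulas for switching rates \cite{Dyk,Car,MPK} cannot be read off from classical large deviation theory.

Our first result (Theorem \ref{thm:main}) gives such a description, with exponentially small error and for exponentially long times. It also extends a positivity theorem from linear to nonlinear dynamics. For quadratic Hamiltonians and linear jump operators, Di\'osi and Kiefer \cite{DK} and Brodier and Ozorio de Almeida \cite{BO} showed that all Wigner functions become nonnegative after a fixed time. For pure loss this is the time at which half of the photons are gone. With a nonlinear Hamiltonian, negativity can outlive this time \cite{MTK}. We show that what remains is exponentially small.

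Our second result (Theorem \ref{thm:meta}) uses the chain to locate stationary states and to compute switching exponents. The third (Theorem \ref{thm:BH}) checks the hypotheses for a standard family of models.

The number of modes and the coupling to the bath are fixed, and the symbols are analytic. We therefore do not cover the weak coupling regime or the merely smooth symbols of \cite{HRR2,GZ}, although we allow growth of any polynomial order, which those papers exclude. We do not determine switching exponents that exceed the exponent $c$ of our error bound.

\subsection{Approach and Proof Idea}
As in \cite{HRR2}, we evolve a Gaussian approximately, expand the result in Gaussians again, and control the error by Duhamel's formula. We replace the harmonic approximation used there by the equations for all cumulants up to an order proportional to $1/h$. Norms with a shrinking radius, as in the abstract Cauchy--Kovalevskaya theorem \cite{Nir}, keep the cumulant generating function bounded on a fixed complex neighborhood of the origin. The truncation error is then exponentially small, as in the optimal truncation of \cite{HJ} for closed systems.

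An approximate solution of this form has a real saddle point. The saddle point method \cite{Dan} shows that its weight in the Gaussian expansion is positive on a ball whose radius does not depend on $h$, up to an exponentially small error. These weights are the transition probabilities. To treat arbitrary initial states we run the same construction for the adjoint equation. It produces a positive operator once a certain covariance satisfies the uncertainty relation, which is the criterion used in \cite{DK,BO}. We show that nonlinear terms never delay this moment.

The analysis of the chain uses the methods of \cite{FW,Kif}. In particular, as in \cite{FS} and \cite[Section 7]{BFW}, we compare the subexponential time spent away from attractors with the exponential time for which the path remains a fine pseudo-orbit.

\subsection{Organization}
Section \ref{sec:res} states the results. Section \ref{sec:cov} studies covariances along the classical flow, and Section \ref{sec:cum} solves the truncated cumulant equations. Section \ref{sec:ld} constructs the chain. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:meta} and \ref{sec:BH}.

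\subsection{Notation}
Let $d=2n$ and $\Omega=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$. The position and momentum operators $\hat x=(\hat x_1,\dots,\hat x_d)$ on $L^2(\R^n)$ satisfy $[\hat x_j,\hat x_l]=ih\Omega_{jl}$. The dot product is bilinear, $\zeta^2=\zeta\cdot\zeta$, and a scalar in a matrix expression stands for that multiple of the identity. Constants $C,c'>0$ do not depend on $h$, which is always small. A quantity is \emph{negligible} if it is $O(e^{-c'/h})$ for some $c'>0$, uniformly in the parameters under discussion. For operators this refers to the trace norm $\|\cdot\|_1$.

A trace class operator $A$ has characteristic function and Wigner function
\[
\chi_A(\xi)=\tr(Ae^{i\xi\cdot\hat x/h}),\qquad W_A(x)=(2\pi h)^{-d}\int e^{-i\xi\cdot x/h}\chi_A(\xi)\,d\xi .
\]
Let $\cS$ be the space of operators with $\chi_A$ in the Schwartz class. We use the standard facts
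\begin{equation}\label{eq:facts}
\tr(AB)=(2\pi h)^{-n}\!\int\chi_A(-\xi)\chi_B(\xi)\,d\xi,\quad |W_A|\le(\pi h)^{-n}\|A\|_1,\quad \|A\|_1\le h^{-C}|\chi_A|_{\cS},
\end{equation}
where $|\cdot|_\cS$ is a fixed Schwartz seminorm. The last one follows from the case $h=1$ by scaling.

For a positive definite matrix $\sigma$, let $G_{x,\sigma}$ be the operator whose Wigner function is the normal density with mean $x$ and covariance $h\sigma$. Its trace norm depends only on $\sigma$, and it is a state when $\sigma+i\Omega/2\ge0$. The coherent states are $|z\rangle\langle z|=G_{z,1/2}$. The Husimi measure of a state $\rho$ is the probability measure $Q_\rho(dz)=(2\pi h)^{-n}\langle z|\rho|z\rangle\,dz$.

\section{Statement of results}\label{sec:res}

\subsection{The model}
Let $\hat H$ and $L_j$ be the Weyl quantizations of a real function $H$ and of finitely many complex functions $\ell_j$ on $\R^d$. The Lindblad generator is
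\[
\cL\rho=-\frac ih[\hat H,\rho]+\frac1h\sum_j\Big(L_j\rho L_j^*-\tfrac12L_j^*L_j\rho-\tfrac12\rho L_j^*L_j\Big).
\]
The symbols will be entire, and we write $\bar\ell(x)=\overline{\ell(\bar x)}$. With $x_\pm=x\pm i\Omega\zeta/2$, the \emph{Keldysh Hamiltonian} is
\begin{equation}\label{eq:keld}
\cH(x,\zeta)=-i\big(H(x_-)-H(x_+)\big)+\sum_j\Big(\ell_j(x_-)\bar\ell_j(x_+)-\tfrac12(\ell_j\bar\ell_j)(x_-)-\tfrac12(\ell_j\bar\ell_j)(x_+)\Big).
\end{equation}
It is real for real arguments, and $\cH(x,\zeta)=\zeta\cdot F(x)+\frac12\zeta\cdot D(x)\zeta+O(|\zeta|^3)$, where
\[
F=\Omega\Big(\nabla H-\sum_j\im(\bar\ell_j\nabla\ell_j)\Big),\qquad D=\sum_j\re(b_jb_j^*),\qquad b_j=\Omega\nabla\ell_j .
\]
The flow of $\dot x=F(x)$ is denoted by $\Phi_t$.

\subsection{Definitions and Assumptions}
The first assumption says that every mode is damped. Put $a_l=(x_l+ix_{n+l})/\sqrt2$.

\begin{assumption}\label{as:sym}
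The functions $H$ and $\ell_j$ are finite linear combinations of terms $x^\alpha e^{i\omega\cdot x}$ with $\omega\in\R^d$. For some $\kappa>0$ and $\nu\ge0$, the list $(\ell_j)$ contains $\sqrt{\kappa(\nu+1)}\,a_l$ and $\sqrt{\kappa\nu}\,\bar a_l$ for $l=1,\dots,n$.
\end{assumption}

The other coefficients may be polynomials in $h$, which allows for other operator orderings. In that case $\cH$, $F$ and $D$ are computed at $h=0$. The remaining two assumptions say that the equation is well posed and that the classical motion is confined.

\begin{assumption}\label{as:wp}
For each $h$, $(T_t)_{t\ge0}$ is a strongly continuous semigroup of completely positive contractions on the trace class, and its generator extends $\cL|_\cS$.
\end{assumption}

\begin{assumption}\label{as:trap}
The set $U\subset\R^d$ is compact, and $\Phi_t(U)\subset\inte U$ for all $t>0$.
\end{assumption}

\begin{defn}
A state $\rho$, depending on $h$, is \emph{localized} if $Q_\rho(\R^d\setminus U)\le e^{-c_0/h}$ for some $c_0>0$.
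\end{defn}

\begin{defn}
An \emph{attractor} is a compact invariant set that uniformly attracts one of its neighborhoods under $\Phi_t$. Its \emph{basin} is the set of points whose orbits converge to it.
\end{defn}

\subsection{Main results}
Define
\[
t_*=\frac1\kappa\log\frac{2\nu+2}{2\nu+1}.
\]
Given $s>0$, write $G_x=G_{x,s}$ and $\cG(\mu)=\int G_x\,\mu(dx)$. These are the kernels of Cahill and Glauber \cite{CG}. If $\mu$ is a probability measure, the Wigner function of $\cG(\mu)$ is a probability density, namely $\mu$ convolved with a Gaussian.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:sym}--\ref{as:trap} hold. Fix $\tau>0$ and $t_0>t_*$. There are constants $s,r,c,C>0$ and, for all small $h$, a Markov kernel $P(x,dy)=p(x,y)\,dy$ on $U$ with the following properties.
\begin{enumerate}[(a)]
\item For every $x\in U$, $\ \|T_\tau G_x-\cG(P(x,\cdot))\|_1\le e^{-c/h}$.
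\item For every localized state $\rho$ and every $t\in[t_0,t_0+\tau]$, there is a probability measure $\mu$ on $U$ such that
\[
\|T_{t+k\tau}\rho-\cG(\mu P^k)\|_1\le e^{-c_1/h}+k\,e^{-c/h}\qquad\text{for all }k\ge0 .
\]
The constant $c_1>0$ and the required smallness of $h$ depend on $\rho$ only through $c_0$.
\item The density $p(x,\cdot)$ vanishes outside the ball $\{y:|y-\Phi_\tau(x)|\le r\}$, which lies in $\inte U$. On $E=\{(x,y):x\in U,\ |y-\Phi_\tau(x)|\le r\}$, the functions $-h\log p$ converge uniformly to a continuous function $I$ with
\begin{equation}\label{eq:quad}
C^{-1}|y-\Phi_\tau(x)|^2\le I(x,y)\le C|y-\Phi_\tau(x)|^2 .
\end{equation}
Moreover
\begin{equation}\label{eq:action}
I(x,y)=\int_0^\tau\big[\zeta\cdot\dot\phi-\cH(\phi+s\zeta,\zeta)\big]\,dt,
\end{equation}
where $(\phi+s\zeta,\zeta)$ is a real solution of Hamilton's equations for $\cH$ with $\phi(0)=x$ and $\phi(\tau)=y$.
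\end{enumerate}
\end{theorem}

By (b) and \eqref{eq:facts}, every localized state satisfies
\begin{equation}\label{eq:pos}
\inf_xW_{T_t\rho}(x)\ge-e^{-c'/h}\qquad\text{for }t_0\le t\le e^{c/2h}.
\end{equation}
In particular this bound holds for localized stationary states.

\begin{remark}
The time $t_*$ cannot be lowered. Take $n=1$, $H=0$, no further jump operators, and the one-photon state $\rho$. With $\eta=e^{-\kappa t}$ and $\sigma=\eta/2+(1-\eta)(\nu+\frac12)$ we have $\chi_{T_t\rho}(\xi)=(1-\eta|\xi|^2/2h)e^{-\sigma|\xi|^2/2h}$. Hence $W_{T_t\rho}(0)=(1-\eta/\sigma)/(2\pi h\sigma)$, which is negative of order $1/h$ for $t<t_*$.
\end{remark}

We decrease $c$ so that $c\le r^2/4C$. A \emph{pseudo-orbit} is a sequence $(y_0,\dots,y_K)$ with $(y_{k-1},y_k)\in E$ for all $k$, and its \emph{cost} is $\sum_kI(y_{k-1},y_k)$.

\begin{theorem}\label{thm:meta}
In the setting of Theorem \ref{thm:main}, let $t_h=e^{b/h}$ with $0<b<c$.
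\begin{enumerate}[(a)]
\item Let $A\subset\inte U$ be an attractor whose basin is dense in $U$. For every localized $\rho$ and every neighborhood $N$ of $A$, $Q_{T_{t_h}\rho}(\R^d\setminus N)$ is negligible.
\item Let $e_1,e_2\in\inte U$ be distinct asymptotically stable equilibria with basins $\cB_1,\cB_2$, and suppose that $U\setminus\cB_1\subset\overline{\cB_2}$. Let $V_j$ be the infimum of the costs of pseudo-orbits from $e_j$ to $U\setminus\cB_j$, and suppose that $V_1<\min(V_2,c)$.

If $b<V_1$ and $\rho=|x\rangle\langle x|$ with $x\in\cB_1\cap\inte U$, then $Q_{T_{t_h}\rho}\to\delta_{e_1}$ weakly as $h\to0$. If $b>V_1$, then $Q_{T_{t_h}\rho}\to\delta_{e_2}$ for every localized $\rho$.
\end{enumerate}
In particular, localized stationary states concentrate on $A$ in case (a) and on $e_2$ in case (b).
\end{theorem}

Thus the switching time in (b) is $e^{(V_1+o(1))/h}$, and $V_1$ is found by minimizing Keldysh actions. We now describe a family of models to which both theorems apply. It contains the coherently driven Bose--Hubbard model on any finite graph.

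\begin{theorem}\label{thm:BH}
Let $H=H_0+H_1$, where $H_0$ is a real polynomial invariant under the rotations $a\mapsto e^{i\varphi}a$ and $H_1$ is real and linear. Let the jump operators be just those named in Assumption \ref{as:sym}. Then Assumption \ref{as:wp} holds for the minimal semigroup of $\cL$. For every sufficiently large ball $U$ about the origin, Assumption \ref{as:trap} holds and all stationary states are localized.

In the Kerr case $n=1$, $H=-\Delta|a|^2+\frac12|a|^4+f(a+\bar a)$, $\Delta>\sqrt3\kappa/2$, let $(f_-,f_+)$ be the interval of drives $f>0$ with three equilibria. For every $\nu\ge0$, Theorem \ref{thm:meta}(b) applies to all $f\in(f_-,f_+)$ close enough to either endpoint.
\end{theorem}

\section{Covariances along the flow}\label{sec:cov}
Assumptions \ref{as:sym}--\ref{as:trap} are in force until the end of Section \ref{sec:meta}. Put $T=t_0+\tau$ and $t_-=\min(t_0,\tau)$. Let $U'$ and $U''$ be the closed $2\delta_0$- and $3\delta_0$-neighborhoods of $U$. We fix $\delta_0>0$ so small that the flow from $U''$ exists on $[0,T]$ and $\Phi_t(U'')\subset\inte U$ for $t\in[t_-,T]$.

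For $x\in U''$ let $M_t$ be the Jacobian matrix of $\Phi_t$ at $x$. For $0\le u\le t\le T$ define
\begin{gather*}
S_t(x)=\int_0^tM_u^{-1}D(\Phi_u(x))M_u^{-\top}du,\qquad \sigma_u(x)=M_u(s+S_u)M_u^\top,\\
\tilde\sigma_{t,u}(x)=M_u\big(S_t-S_u-sM_t^{-1}M_t^{-\top}\big)M_u^\top .
\end{gather*}
Let $F'$ be the Jacobian matrix of $F$ along the orbit. Then $\sigma_u$ solves $\dot\sigma=F'\sigma+\sigma F'^\top+D$ with initial value $s$. As a function of $t-u$, the matrix $\tilde\sigma_{t,u}$ solves the same equation with $-F$ in place of $F$ and initial value $-s$.

The next lemma is the source of the threshold $t_*$.

\begin{lemma}\label{lem:unc}
If $t>t_*$, then $S_t(x)+i\Omega/2$ is positive definite.
\end{lemma}
\begin{proof}
The Jacobian matrix of $\im(\bar\ell\nabla\ell)$ is $\im(\nabla\ell\,\nabla\ell^*)$ plus a symmetric matrix. Hence
\[
F'\Omega+\Omega F'^\top=2\sum_j\im(b_jb_j^*).
\]
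The jump operators named in Assumption \ref{as:sym} contribute $-\kappa\Omega$ to the right side and $\kappa(\nu+\frac12)$ to $D$. Let $D_1$ be the contribution of the others to $D$.

Fix $v\in\mathbb C^d\setminus\{0\}$, and put $v_u=M_u^{-\top}v$ and $\psi(u)=\frac i2v_u^*\Omega v_u$. Then $\dot v_u=-F'^\top v_u$ and $|\psi|\le|v_u|^2/2$. Since $|v^*\im(bb^*)v|\le v^*\re(bb^*)v$ for all vectors $b,v$, we get
\[
\dot\psi=\kappa\psi+e,\qquad |e(u)|\le v_u^*D_1v_u .
\]
Let $\varphi(u)=(e^{\kappa(t-u)}-1)/(e^{\kappa t}-1)$. It decreases from $1$ to $0$, and $\dot\varphi+\kappa\varphi=-\kappa/(e^{\kappa t}-1)$. Integrating the derivative of $\varphi\psi$ gives
\[
|\psi(0)|\le\int_0^t\Big(\frac{\kappa|v_u|^2}{2(e^{\kappa t}-1)}+v_u^*D_1v_u\Big)du .
\]
The condition $t>t_*$ says that $1/(e^{\kappa t}-1)<2\nu+1$. The right side is therefore less than $\int_0^tv_u^*Dv_u\,du=v^*S_tv$.
\end{proof}

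Since $D\ge\kappa/2$, we have $\sigma_u\ge(s+u)/C$ and $\tilde\sigma_{t,u}\ge(t-u)/C-Cs$. Using also Lemma \ref{lem:unc} and compactness, we fix a small $s\in(0,\frac14]$ and then $\gamma>0$ such that, for all $x,x'\in U''$,
\begin{align}
\sigma_u(x)&\ge2\gamma\quad(0\le u\le T), & \sigma_t(x)-s&\ge2\gamma\quad(t_-\le t\le T),\label{eq:cov1}\\
\sigma_u(x)+\tilde\sigma_{t,u}(x')&\ge2\gamma, & \tilde\sigma_{t,0}(x')+i\Omega/2&\ge2\gamma\quad(t_0\le t\le T,\ 0\le u\le t).\label{eq:cov2}
\end{align}

\section{Truncated cumulant equations}\label{sec:cum}
We regard $\chi_A$ as a function of $\zeta=i\xi$ and write $\partial=\partial_\zeta$. By the Weyl relations, left and right multiplication of $A$ by $\hat x$ act on this function as $h\partial\mp i\Omega\zeta/2$. Left and right multiplication by $e^{i\omega\cdot\hat x}$ act as $e^{\pm\omega\cdot\Omega\zeta/2}e^{i\omega\cdot h\partial}$, where $e^{i\omega\cdot h\partial}$ is the shift $\zeta\mapsto\zeta+ih\omega$. Hence $\cL$ preserves $\cS$ and acts as $h^{-1}\cA$, where
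\[
\cA=\sum_{\alpha,\omega}c_{\alpha,\omega}(\zeta,h)(h\partial)^\alpha e^{i\omega\cdot h\partial},\qquad \sum_{\alpha,\omega}c_{\alpha,\omega}(\zeta,0)x^\alpha e^{i\omega\cdot x}=\cH(x,\zeta).
\]
The sums are finite and the coefficients are entire. As $\tr\cL A=0$ for all $A\in\cS$, we have $c_{\alpha,\omega}(0,h)=0$.

Define $\cL'$ by $\tr(B\,\cL A)=\tr(A\,\cL'B)$. It has the same form, with $\cH(x,-\zeta)$ in place of $\cH(x,\zeta)$. Its coefficients vanish at $(\zeta,h)=(0,0)$ because $\cH(x,0)=0$.

The function $e^{\Lambda_t/h}$ solves the Lindblad equation when $\partial_t\Lambda=\cN(\Lambda)$. Here, with $X=\nabla\Lambda$,
\begin{gather*}
\cN(\Lambda)=e^{-\Lambda/h}\cA e^{\Lambda/h}=\sum c_{\alpha,\omega}Z_{\alpha,\omega},\\
Z_{\alpha,\omega}=\exp\Big(i\omega\cdot\int_0^1X(\zeta+ihu\omega)\,du\Big)\,\big(X(\zeta+ih\omega)+h\partial\big)^\alpha1 .
\end{gather*}
If $X$ is bounded on a fixed polydisc, then Cauchy's estimates give, on any smaller polydisc,
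\begin{equation}\label{eq:HJ}
\cN(\Lambda)=\cH(\nabla\Lambda,\zeta)+O(h).
\end{equation}
Since $\cL$ commutes with taking adjoints, $\cN$ maps real polynomials to real power series. The same statements hold for $\cL'$.

\begin{defn}
An \emph{approximate solution near $i\xi_0$} is a $C^1$ family of polynomials $\Lambda_t$ such that, on a polydisc about $i\xi_0$ whose radius does not depend on $h$, $\Lambda_t$ is uniformly bounded and $\partial_t\Lambda_t-\cN(\Lambda_t)$ is negligible.
\end{defn}

The following lemma is the main estimate. All its bounds are uniform in the initial data.

\begin{lemma}\label{lem:cum}
\begin{enumerate}[(a)]
\item For $m,\xi_0$ in a bounded subset of $\R^d$ and some $t_1>0$, there is an approximate solution near $i\xi_0$ on $[0,t_1]$ with $\Lambda_0=m\cdot(\zeta-i\xi_0)+(\zeta-i\xi_0)^2/4$.
\item For $x\in U''$ there is a real approximate solution near $0$ on $[0,T]$ with $\Lambda_0=x\cdot\zeta+s\zeta^2/2$ and
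\[
\Lambda_t(0)=0,\qquad\nabla\Lambda_t(0)=\Phi_t(x)+O(h),\qquad\nabla^2\Lambda_t(0)=\sigma_t(x)+O(h).
\]
\item For $x'\in U''$, $t\le T$ and $y=\Phi_t(x')$, there is a real approximate solution $\Gamma$ for $\cL'$ near $0$ on $[0,t]$ with $\Gamma_0=y\cdot\zeta-s\zeta^2/2$ and
\[
\Gamma_{t-u}(0)=O(h),\qquad\nabla\Gamma_{t-u}(0)=\Phi_u(x')+O(h),\qquad\nabla^2\Gamma_{t-u}(0)=\tilde\sigma_{t,u}(x')+O(h).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We expand in powers of $\zeta-i\xi_0$, with $\xi_0=0$ in (b) and (c). For a series $f$ with coefficients $f_\alpha$, and $0<\varrho\le1$, put
\[
\|f\|_\varrho=\sum_\alpha|f_\alpha|\varrho^{|\alpha|},\qquad\|f\|'_\varrho=\frac{d}{d\varrho}\|f\|_\varrho=\sum_j\|\partial_jf\|_\varrho .
\]
For vectors we sum over the components. The norm $\|\cdot\|_\varrho$ is submultiplicative, and $\|f-f_0\|_\varrho\le\varrho\|f\|'_\varrho$.

Suppose that $1\le N\le\varrho/h$. On polynomials of degree at most $N$, the operator $h\partial_j$ has norm at most $hN/\varrho\le1$. A shift by $ihu\omega$ with $0\le u\le1$ has norm at most $(1+h|\omega|/\varrho)^N\le e^{|\omega|}$. Now $Z_{\alpha,\omega}$ is a fixed entire function of finitely many expressions $BX$, where $B$ is a product or average of such operators. Each $B$ commutes with $\partial$. By the chain rule, if $\deg X\le N$ and $\|X\|_\varrho\le R$, then
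\begin{equation}\label{eq:Z}
\|Z_{\alpha,\omega}\|_\varrho\le C_R,\qquad\|Z_{\alpha,\omega}\|'_\varrho\le C_R\|X\|'_\varrho .
\end{equation}
The constant does not depend on $\varrho$, $N$ or $h$.

Let $\Lambda_t$ solve the finite system of ordinary differential equations $\partial_t\Lambda=\Pi\,\cN(\Lambda)$, where $\Pi$ discards all terms of degree above $N+1$. We will choose a decreasing radius $\varrho(t)$, independent of $h$, with final value $\varrho_1>0$, and take $N=\lfloor\varrho_1/h\rfloor$. It is enough to prove that $\|X_t\|_{\varrho(t)}\le R$ on the whole time interval. Indeed the solution then exists and is bounded, and
\[
\|(1-\Pi)\cN(\Lambda_t)\|_{\varrho_1/2}\le2^{-N}\|\cN(\Lambda_t)\|_{\varrho_1}\le C2^{-N}
\]
is negligible. The estimates below hold up to the first time at which $\|X_t\|_{\varrho(t)}=R$.

(a) Take $R=1+\sup\|X_0\|_{\varrho=1}$, the supremum being over the initial data. By \eqref{eq:Z}, $\|\partial_tX\|_\varrho\le C_1(1+\|X\|'_\varrho)$ for some $C_1$. With $\varrho(t)=1-C_1t$ we get, for almost every $t$,
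\[
\frac d{dt}\|X_t\|_{\varrho(t)}\le\|\partial_tX\|_\varrho+\dot\varrho\,\|X\|'_\varrho\le C_1 .
\]
So we may take $t_1=1/(2C_1)$.

(b) Take $R=1+\sup\sum_j|\Phi_t(x)_j|$, the supremum being over $x\in U''$ and $t\le T$. Put $X^\circ=X-X(0)$. Since $c_{\alpha,\omega}(0,0)=0$ and $h\le\varrho$, we have $\|c_{\alpha,\omega}\|_\varrho\le C\varrho$. Write $\nabla\cN=\sum(Z\nabla c+c\nabla Z)$. Apply $\|f-f_0\|_\varrho\le\varrho\|f\|'_\varrho$ to the first terms and the bound on $c$ to the second. With \eqref{eq:Z} this gives
\[
\|\partial_tX^\circ\|_\varrho\le C_2\,\varrho\,(1+\|X^\circ\|'_\varrho).
\]
Choose $\varrho(t)=\varrho_0e^{-C_2t}$ with $\varrho_0=1/(2d+2)$. Then $\frac d{dt}\|X^\circ_t\|_{\varrho(t)}\le C_2\varrho(t)$, so $\|X_t^\circ\|_{\varrho(t)}\le d\varrho_0+\varrho_0=\frac12$.

By \eqref{eq:HJ}, $\partial_t\Lambda=\cH(X,\zeta)+O(h)$ on a fixed polydisc. The terms of degree one and two in $\zeta$ give, for $m=X(0)$ and $\sigma=\nabla^2\Lambda(0)$,
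\[
\dot m=F(m)+O(h),\qquad\dot\sigma=F'(m)\sigma+\sigma F'(m)^\top+D(m)+O(h).
\]
Gr\"onwall's lemma yields the stated formulas for $m$ and $\sigma$. It follows that $\|X_t\|_{\varrho(t)}\le R-\frac12+O(h)$, so the level $R$ is never reached. Finally $\partial_t\Lambda(0)=0$ because $c_{\alpha,\omega}(0,h)=0$.

(c) The argument for (b) applies with $-F$ in place of $F$. The only other change is that $\partial_t\Gamma(0)=O(h)$.
\end{proof}

From now on $\theta:\R^d\to[0,1]$ is a smooth even function that equals $1$ on $[-\eps,\eps]^d$ and vanishes outside $[-2\eps,2\eps]^d$. The number $\eps>0$ is small and does not depend on $h$. Given an approximate solution near $i\xi_0$, define $A_t\in\cS$ by
\[
\chi_{A_t}(\xi)=\theta(\xi-\xi_0)\,e^{\Lambda_t(i\xi)/h}.
\]
The operator $\cA$ shifts arguments by $O(h)$, which changes $\Lambda_t/h$ by $O(1)$. Hence the characteristic function of $\partial_tA_t-\cL A_t$ is supported within $O(h)$ of the support of the cutoff. This function, and each of its derivatives, is bounded by
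\begin{equation}\label{eq:defect}
h^{-C}\big(e^{-c'/h}+1_{\{|\xi-\xi_0|\ge\eps/2\}}\big)e^{\re\Lambda_t(i\xi)/h}.
\end{equation}
The two terms come from the truncation and from the commutator of $\cA$ with the cutoff.

\begin{lemma}\label{lem:duh}
Let $\Lambda_t$ be as in Lemma \ref{lem:cum}(a) or (b), and let $A$ have characteristic function $e^{\Lambda_0(i\xi)/h}$. Suppose that $\re\Lambda_u(i\xi)\le Ch-c'|\xi-\xi_0|^2$ on a fixed neighborhood of the support of the cutoff, for all $u\le t$. Then $T_tA-A_t$ is negligible.
\end{lemma}
\begin{proof}
By \eqref{eq:defect} and \eqref{eq:facts}, $\partial_uA_u-\cL A_u$ is negligible. So is $A-A_0$, whose characteristic function is a Gaussian tail. By Assumption \ref{as:wp},
\[
A_t-T_tA_0=\int_0^tT_{t-u}(\partial_uA_u-\cL A_u)\,du,
\]
and the maps $T_u$ are contractions.
\end{proof}

\section{Large Deviation Estimates}\label{sec:ld}
The next lemma turns analyticity into positivity. It is a form of the saddle point approximation in which $e^{\Lambda/h}$ need not be the Laplace transform of a positive measure.

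\begin{lemma}\label{lem:saddle}
Let $\Lambda$ range over a family of real power series, depending on $h$, that are uniformly bounded on a fixed polydisc about $0$. Suppose that $\Lambda(0)=O(h)$, $\nabla\Lambda(0)=m+O(h)$ with $m\in\R^d$, and $\nabla^2\Lambda(0)\ge\gamma$. Put
\[
w(y)=(2\pi h)^{-d}\int\theta(\xi)e^{(\Lambda(i\xi)-i\xi\cdot y)/h}\,d\xi .
\]
If $\eps$ and then $r$ are small enough, there is a function $p$, positive on $\{|y-m|\le r\}$ and zero elsewhere, such that $w-p$ is negligible in $L^1$ and in $L^\infty$. Uniformly on this ball,
\begin{equation}\label{eq:saddle}
p(y)=(1+o(1))(2\pi h)^{-n}\big(\det\nabla^2\Lambda(\zeta_y)\big)^{-1/2}e^{-(\zeta_y\cdot y-\Lambda(\zeta_y))/h},
\end{equation}
where $\zeta_y$ is the small real solution of $\nabla\Lambda(\zeta)=y$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, $\re\nabla^2\Lambda\ge\gamma/2$ on a smaller fixed polydisc. For small $\eps$, real $\lambda$ with $|\lambda|\le\eps$, and $\xi\in[-3\eps,3\eps]^d$, Taylor's formula gives
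\begin{equation}\label{eq:ridge}
\re\Lambda(\lambda+i\xi)\le\Lambda(\lambda)-\gamma|\xi|^2/4 .
\end{equation}
Put $\psi_y(\zeta)=\Lambda(\zeta)-\zeta\cdot y$. Suppose that $\psi_y(\lambda)\le\psi_y(0)$. By convexity $\psi_y\le Ch$ on the segment from $0$ to $\lambda$. We replace $\theta$ by the indicator of $[-\eps,\eps]^d$ and translate this cube along the segment, using Stokes' theorem. By \eqref{eq:ridge}, both the replacement and the side faces contribute negligibly, uniformly in $y$. So $w(y)$ differs negligibly from
\begin{equation}\label{eq:shift}
(2\pi h)^{-d}\int_{[-\eps,\eps]^d}e^{\psi_y(\lambda+i\xi)/h}\,d\xi .
\end{equation}
This integral is real, by the symmetry $\xi\mapsto-\xi$.

If $|y-m|\le r$, take for $\lambda$ the minimizer $\zeta_y$ of $\psi_y$, and define $p(y)$ by \eqref{eq:shift}. Substitute $\xi=\sqrt h\,\xi'$. The linear term vanishes, the third derivatives are bounded, and \eqref{eq:ridge} gives a Gaussian majorant. This proves \eqref{eq:saddle}, and in particular $p(y)>0$.

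If $|y-m|>r$, take $\lambda=\eps'r(y-m)/|y-m|$ with $\eps'$ small. Then $\psi_y(\lambda)\le\psi_y(0)-\eps'r^2/2$, so $w(y)$ is negligible. Integration by parts also gives $|w(y)|\le Ch^{-d}(1+|y|)^{-2d-2}$. The geometric mean of these two bounds gives the estimate in $L^1$.
\end{proof}

We now construct the chain. For $x\in U'$ and $t\in[t_-,T]$, let $\Lambda_t$ be given by Lemma \ref{lem:cum}(b). By \eqref{eq:cov1}, Lemma \ref{lem:saddle} applies to $\Lambda_t-s\zeta^2/2$ with $m=\Phi_t(x)$. Denote the resulting function $w$ by $w_t(x,\cdot)$. Its integral is $e^{\Lambda_t(0)/h}=1$. So we may normalize $p$, at a negligible cost, to a probability density $p_t(x,\cdot)$. We take $r$ so small that
\[
E_t:=\bigcup_{x\in U'}\{y:|y-\Phi_t(x)|\le r\}\subset\Phi_t(U'')\subset\inte U\qquad(t_-\le t\le T).
\]
The kernel of Theorem \ref{thm:main} has density $p=p_\tau$.

\begin{lemma}\label{lem:kernel}
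For $x\in U'$ and $t\in[t_-,T]$, the operator $T_tG_x-\int p_t(x,y)G_y\,dy$ is negligible. Moreover, Theorem \ref{thm:main}(c) holds.
\end{lemma}
\begin{proof}
By the first bound in \eqref{eq:cov1} and by \eqref{eq:ridge}, Lemma \ref{lem:duh} applies with $A=G_x$. Comparing characteristic functions shows that $A_t=\int w_t(x,y)G_y\,dy$. Since $\|G_y\|_1$ is constant, the first statement follows from Lemma \ref{lem:saddle}.

Now let $h\to0$ while the initial points converge to some $x$. The functions $\Lambda_t(\zeta)$ are bounded, holomorphic in $\zeta$ and uniformly Lipschitz in $t$, so they have locally uniform limit points. By \eqref{eq:HJ}, each limit point solves
\[
\partial_t\Lambda^0=\cH(\nabla\Lambda^0,\zeta),\qquad\Lambda^0_0=x\cdot\zeta+s\zeta^2/2 .
\]
Since $\cH(\cdot,0)=0$, the Taylor coefficients up to any given degree satisfy a closed system of ordinary differential equations. Hence the limit is unique. It follows that $\Lambda^0$ depends continuously on $x$ and that the convergence is uniform in $x$.

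By \eqref{eq:saddle}, $-h\log p$ converges uniformly to the local Legendre transform $I(x,\cdot)$ of $\Lambda^0_\tau-s\zeta^2/2$. The latter function vanishes at $0$, has gradient $\Phi_\tau(x)$ there, and has Hessian between $\gamma/2$ and $C$. This gives \eqref{eq:quad} and the continuity of $I$.

For \eqref{eq:action}, let $\zeta(\tau)$ be the maximizer in the Legendre transform, and solve $\dot\zeta=-\partial_x\cH(\nabla\Lambda^0_t(\zeta),\zeta)$ backwards. The right side is $O(|\zeta|)$, so $\zeta(t)$ stays in the polydisc when $r$ is small. The curve $X(t)=\nabla\Lambda^0_t(\zeta(t))$ satisfies $\dot X=\partial_\zeta\cH$, and $\phi=X-s\zeta$ runs from $x$ to $y$. The quantity $\zeta\cdot\phi-\Lambda^0_t(\zeta)+s\zeta^2/2$ equals $0$ at $t=0$ and $I(x,y)$ at $t=\tau$. Its derivative is $\zeta\cdot\dot\phi-\cH$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Parts (a) and (c) are contained in Lemma \ref{lem:kernel}. Part (b) needs two more lemmas. The first says that coherence between distant points is lost.

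\begin{lemma}\label{lem:decoh}
Fix $\delta>0$. For $z,z'\in U$ with $|z-z'|\ge\delta$ and for $t\ge t_0$, the operator $T_t|z\rangle\langle z'|$ is negligible.
\end{lemma}
\begin{proof}
Put $m=(z+z')/2$ and $\xi_0=\Omega(z'-z)$. Up to a constant factor of modulus one,
\begin{equation}\label{eq:offdiag}
\chi_{|z\rangle\langle z'|}(\xi)=\exp\Big(\frac{i(\xi-\xi_0)\cdot m}h-\frac{|\xi-\xi_0|^2}{4h}\Big).
\end{equation}
Let $\Lambda_t$ be given by Lemma \ref{lem:cum}(a). By \eqref{eq:HJ} and Cauchy's estimates, $\Lambda_t=\Lambda_0+t\,\cH(\nabla\Lambda_0,\zeta)+O(t^2+h)$ near $i\xi_0$. By \eqref{eq:keld} and Assumption \ref{as:sym},
\[
\re\cH(m,i\xi_0)=-\tfrac12\sum_j|\ell_j(z)-\ell_j(z')|^2\le-\kappa\delta^2/4 .
\]
Write $\xi'=\xi-\xi_0$. If $t_1\le t_0$ is small enough, depending on $\delta$, then for $t\le t_1$
\[
\re\Lambda_t(i\xi)\le-\frac{|\xi'|^2}4-\frac{\kappa\delta^2t}4+C(t|\xi'|+t^2+h)\le-\frac{|\xi'|^2}8-\frac{\kappa\delta^2t}8+Ch .
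\]
So Lemma \ref{lem:duh} applies, and $A_{t_1}$ is itself negligible by \eqref{eq:facts}. This proves the claim at time $t_1$. Later times follow because $T_t$ is a contraction.
\end{proof}

The second lemma says that $p_t(x,y)$, as a function of $x$, is represented by a positive operator.

\begin{lemma}\label{lem:dual}
Let $t\in[t_0,T]$ and $y\in E_t$. There is an operator $B_y\ge0$ with $\|B_y\|_1\le Ch^{-n}$ such that $p_t(x,y)-\tr(G_xB_y)$ is negligible for $x\in U'$, and
\begin{equation}\label{eq:Boff}
|\langle z'|B_y|z\rangle|\le Ch^{-n}e^{-c'|z-z'|^2/h}\qquad\text{for all }z,z'\in\R^d .
\end{equation}
\end{lemma}
\begin{proof}
Write $y=\Phi_t(x')$ with $x'\in U''$. Let $\Lambda$ and $\Gamma$ be given by Lemma \ref{lem:cum}(b) and (c), and put
\[
J(u)=(2\pi h)^{-d}\int\theta(\xi)\,e^{(\Lambda_u(i\xi)+\Gamma_{t-u}(-i\xi))/h}\,d\xi,\qquad0\le u\le t .
\]
Let $\tilde A_u$ have characteristic function $\tilde\theta(\xi)e^{\Gamma_{t-u}(i\xi)/h}$, where $\tilde\theta$ is a cutoff equal to $1$ near the support of $\theta$. By \eqref{eq:facts}, $(2\pi h)^nJ(u)=\tr(\tilde A_uA_u)$. Therefore
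\[
(2\pi h)^nJ'(u)=\tr\big(\tilde A_u(\partial_uA_u-\cL A_u)\big)+\tr\big((\partial_u\tilde A_u+\cL'\tilde A_u)A_u\big).
\]
If $\eps$ was chosen small enough, the first bound in \eqref{eq:cov2} gives
\[
\re\big(\Lambda_u(i\xi)+\Gamma_{t-u}(-i\xi)\big)\le Ch-\gamma|\xi|^2/4
\]
near the support of $\theta$. We write both traces as integrals and apply \eqref{eq:defect}, for $\cL$ and for $\cL'$. This shows that $J'$ is negligible.

Now $J(t)=w_t(x,y)$, which differs negligibly from $p_t(x,y)$. Also $J(0)=(2\pi h)^{-n}\tr(G_x\tilde B)$, where $\tilde B$ has characteristic function $\theta(\xi)e^{\Gamma_t(i\xi)/h}$. Put $\sigma_*=\tilde\sigma_{t,0}(x')-2\gamma$. By \eqref{eq:cov2}, every $G_{v,\sigma_*}$ is a state. Lemma \ref{lem:saddle}, applied to $\Gamma_t-\zeta\cdot\sigma_*\zeta/2$, gives a function $q\ge0$ with bounded integral such that $\tilde B-\int q(v)G_{v,\sigma_*}dv$ is negligible. Define
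\[
B_y=(2\pi h)^{-n}\int q(v)G_{v,\sigma_*}\,dv .
\]
It remains to check \eqref{eq:Boff}. Since $\sigma_*$ is bounded, $\langle z|G_{v,\sigma_*}|z\rangle\le Ce^{-c'|z-v|^2/h}$. The Cauchy--Schwarz inequality for the positive operator $G_{v,\sigma_*}$ then gives \eqref{eq:Boff}, with a smaller $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By part (a) and the contraction property, it is enough to treat $k=0$. Let $e^{-c/h}$ bound the negligible errors in Lemmas \ref{lem:kernel} and \ref{lem:dual}. Fix $\delta\in(0,\delta_0]$ with $\delta^2\le c$.

Let $\Pi_U=(2\pi h)^{-n}\int_U|z\rangle\langle z|\,dz$, so that $0\le\Pi_U\le1$. The operator $\rho_1=\Pi_U\rho\Pi_U$ is positive, and
\[
\|\rho-\rho_1\|_1\le2\big(\tr\rho(1-\Pi_U)\big)^{1/2}\le2e^{-c_0/2h}.
\]
Split
\[
\rho_1=(2\pi h)^{-d}\iint_{U\times U}\langle z|\rho|z'\rangle\,|z\rangle\langle z'|\,dz\,dz'=\rho_{\rm near}+\rho_{\rm far}
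\]
according to whether $|z-z'|<\delta$. By Lemma \ref{lem:decoh}, $T_t\rho_{\rm far}$ is negligible.

Multiply \eqref{eq:offdiag} by $e^{s|\xi|^2/2h}$ and invert the Fourier transform. Since $s\le\frac14$, we find that $|z\rangle\langle z'|=\int f_{z,z'}(x)G_x\,dx$ with
\[
|f_{z,z'}(x)|\le Ch^{-n}\exp\Big(\frac{|z-z'|^2}{4h}-\frac{|x-m|^2}h\Big).
\]
Hence $\rho_{\rm near}=\int f(x)G_x\,dx$, where $\|f\|_{L^1}\le h^{-C}e^{\delta^2/4h}$ and the integral of $|f|$ outside $U'$ is negligible. The function $f$ is real because $\rho_{\rm near}$ is self-adjoint. By the choice of $\delta$, the product $e^{-c/h}\|f\|_{L^1}$ is negligible. Put
\[
g(y)=\int_{U'}f(x)p_t(x,y)\,dx .
\]
This function vanishes outside $E_t\subset U$. By Lemma \ref{lem:kernel}, $T_t\rho-\int g(y)G_y\,dy$ is negligible.

By Lemma \ref{lem:dual}, for $y\in E_t$ the value $g(y)$ differs negligibly from
\[
\tr(\rho_{\rm near}B_y)=\tr(\rho_1B_y)-\tr(\rho_{\rm far}B_y).
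\]
The first term is nonnegative, and the second is negligible by \eqref{eq:Boff}. So the negative part of $g$ is negligible. Moreover $\int g=\int_{U'}f$ differs negligibly from $\tr\rho_1-\tr\rho_{\rm far}$. It therefore differs negligibly from $1$, because $|\langle z'|z\rangle|=e^{-|z-z'|^2/4h}$. The measure $\mu(dy)=g_+(y)\,dy/\int g_+$ has the required property.
\end{proof}

\begin{remark}
The constants $s,r,c,C$ were chosen using only $\kappa$, $\nu$, $\tau$, $t_0$, bounds on the coefficients of $\cL$ and $\cL'$, and compactness properties of the flow on $U''$. They can therefore be kept fixed under small changes of the coefficients of $H$ that preserve Assumption \ref{as:trap}.
\end{remark}

\section{Proof of Theorem \ref{thm:meta}}\label{sec:meta}
Let $(Y_k)$ be the chain with kernel $P$. The \emph{size} of a step from $x$ to $y$ is $|y-\Phi_\tau(x)|$. By \eqref{eq:quad} and the choice of $c$, a step of cost less than $c$ has size less than $r/2$.

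Fix $K$. By Theorem \ref{thm:main}(c), the first $K$ steps have joint density $e^{-(\text{cost}+o(1))/h}$. Since $U$ is bounded, uniformly in $Y_0$,
\begin{equation}\label{eq:upper}
\mathbf P\big(\text{the first $K$ steps have cost at least }\beta\big)\le e^{-(\beta-o(1))/h}.
\end{equation}
In particular, for fixed $\eta>0$, a given step has size above $\eta$ with negligible probability.

The first lemma is the usual stability of attractors.

\begin{lemma}\label{lem:stable}
Let $N$ be a neighborhood of an attractor in $\inte U$, and let $S\subset U$ be a compact subset of its basin. There are $K$ and $\eta>0$ such that every pseudo-orbit from $S$ with steps of size at most $\eta$ lies in $N$ from step $K$ on.
\end{lemma}
\begin{proof}
We may assume that $N$ is a compact subset of $U$ and of the basin. Choose $K$ such that $\Phi_{k\tau}(S\cup N)\subset\inte N$ for $k\ge K$. For small $\eta$, pseudo-orbits from $S\cup N$ lie in $N$ at steps $K,\dots,2K$, by uniform continuity. Now iterate.
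\end{proof}

The next two lemmas bound hitting times from above and from below.

\begin{lemma}\label{lem:hit}
Let $N$ be open and $0<\beta<\beta'<c$. Suppose that every $x\in U$ is joined to $N$ by a pseudo-orbit of cost less than $\beta$. Then the probability that the chain avoids $N$ during its first $e^{\beta'/h}$ steps is negligible, uniformly in $Y_0$.
\end{lemma}
\begin{proof}
The steps of such a pseudo-orbit have size less than $r/2$. So all nearby sequences that start in $U$ are also pseudo-orbits to $N$, with cost at most some $\beta_1<\beta$. Integrating the density over them, and using the compactness of $U$, we find $K$ such that from every point the chain visits $N$ within $K$ steps with probability at least $e^{-\beta/h}$. By the Markov property, the probability in question is at most $(1-e^{-\beta/h})^{\lfloor e^{\beta'/h}/K\rfloor}$.
\end{proof}

\begin{lemma}\label{lem:stay}
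In the setting of Theorem \ref{thm:meta}(b), let $j\in\{1,2\}$ and $0<\beta<\min(V_j,c)$. Let $S_0\subset\cB_j\cap U$ be compact and let $N$ be a neighborhood of $e_j$. There is $K$ such that $\mathbf P(Y_k\in N)\to1$, uniformly for $Y_0\in S_0$ and $K\le k\le e^{\beta/h}$.
\end{lemma}
\begin{proof}
Fix $\beta'\in(\beta,\min(V_j,c))$. Let $N_0$ be a small closed ball about $e_j$. Let $S\supset N_0$ be the closure of the set of endpoints of pseudo-orbits that start in $N_0$ and have cost at most $\beta'$. In such a pseudo-orbit we may move the first point to $e_j$, and move the last point slightly. The cost stays below $V_j$, by uniform continuity of $I$. Hence $S$ is a compact subset of $\cB_j$.

By Lemma \ref{lem:stable}, every long enough segment of a pseudo-orbit in $S\setminus N_0$ contains a step of size above some fixed $\eta>0$. So there is $K_1$ such that any $K_1$ consecutive steps in $S\setminus N_0$ cost more than $\beta'$.

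Suppose that the chain starts in $N_0$ and leaves $S$. Consider the $K_1+1$ steps that follow its last visit to $N_0$ before the exit. Either they contain the exit or their endpoints lie in $S\setminus N_0$, so they cost more than $\beta'$. By \eqref{eq:upper} and a union bound, the chain leaves $S$ within $e^{\beta/h}$ steps with probability at most $e^{(\beta-\beta'+o(1))/h}$.

Finally, Lemma \ref{lem:stable} shows that, with probability tending to one, the chain moves from $S_0$ into $N_0$ in a fixed number of steps, and from $S$ into $N$ in a fixed number of steps. Apply the first fact at the start of the time interval and the second at its end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Write $t_h=t+k\tau$ with $t\in[t_0,t_0+\tau]$. Since $b<c$, Theorem \ref{thm:main}(b) shows that $T_{t_h}\rho-\cG(\mu P^k)$ is negligible. So $Q_{T_{t_h}\rho}$ differs negligibly, in total variation, from the law of $Y_k$ convolved with a centered Gaussian of covariance $(s+\frac12)h$. It is therefore enough to prove the statements for $Y_k$.

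(a) We may assume that $N$ is a compact subset of $U$ and of the basin. Take $K$ and $\eta$ from Lemma \ref{lem:stable} with $S=N$. Let $e^{-c_2/h}$ bound the probability that a step has size above $\eta$, and choose $\beta>0$ with $3\beta<\min(b,c_2)$.

The basin is dense, so from any point of $U$ one step of cost less than $\beta$ enters it. The flow then leads to $\inte N$ at no cost. Consider the last $\lceil e^{3\beta/h}\rceil$ of the $k$ steps. By Lemma \ref{lem:hit}, the chain visits $N$ during the first $e^{2\beta/h}$ of them, except on an event of negligible probability. By a union bound they all have size at most $\eta$, with a similar exception. Lemma \ref{lem:stable} then gives $Y_k\in N$.

(b) Let $b<V_1$. We have $|x\rangle\langle x|=\cG(\mu_0)$, where $\mu_0$ is normal with mean $x$ and covariance $(\frac12-s)h$. By Lemma \ref{lem:kernel} we may take for $\mu$ the image under $p_t$ of $\mu_0$ conditioned on $U$. By \eqref{eq:saddle}, this measure concentrates on a fixed compact subset of $\cB_1$. Lemma \ref{lem:stay}, with $\beta\in(b,V_1)$, shows that $Y_k\to e_1$ in probability.

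Now let $b>V_1$, and choose $V_1<\beta<\beta'<\beta''<\min(b,V_2)$. Every $x\in U$ is joined to a small ball about $e_2$ at cost less than $\beta$, as follows. If $x\in\cB_1$, follow the flow, take a small step to $e_1$, and use a nearly optimal pseudo-orbit to reach a point $y\in U\setminus\cB_1$. Otherwise put $y=x$. Since $\Phi_\tau(y)\in\overline{\cB_2}$, a step of arbitrarily small cost enters $\cB_2$, and then we follow the flow.

Consider the last $\lfloor e^{\beta''/h}\rfloor$ of the $k$ steps. By Lemma \ref{lem:hit}, the chain visits the ball during the first $e^{\beta'/h}$ of them, with probability tending to one. The strong Markov property and Lemma \ref{lem:stay} with $j=2$ show that $Y_k\to e_2$ in probability.
\end{proof}

\section{Proof of Theorem \ref{thm:BH}}\label{sec:BH}
Let $\Pi_m$ be the projection onto the states with at most $m$ photons. The operators $\hat H_0$ and $L_j^*L_j$ preserve the photon number. The operator $\hat H_1$ couples level $m$ only to levels $m\pm1$, with norm at most $C\sqrt{h(m+1)}$.

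\subsection{Verification of Assumptions \ref{as:wp} and \ref{as:trap}}
The operator $\mathsf K=-\frac ih\hat H-\frac1{2h}\sum L_j^*L_j$ is dissipative on vectors with finitely many photons. Suppose that $\psi$, with $m$-photon components $\psi_m$, is orthogonal to the range of $1-\mathsf K$. Then
\[
0=\re\langle\psi,(1-\mathsf K)\Pi_m\psi\rangle\ge\|\Pi_m\psi\|^2-C\sqrt{(m+1)/h}\,\|\psi_m\|\,\|\psi_{m+1}\| .
\]
The last term tends to zero along a subsequence, so $\psi=0$. Thus the closure of $\mathsf K$ generates a contraction semigroup. The identity $\sum\|L_j\psi\|^2=-2h\re\langle\psi,\mathsf K\psi\rangle$ extends to its domain.

Under these conditions Davies \cite{Dav} constructs the minimal semigroup. It is a strongly continuous semigroup of completely positive contractions, and its generator agrees with $\cL$ on $|\psi\rangle\langle\psi'|$ for $\psi,\psi'$ in the domain of $\mathsf K$. Its resolvent at $1$ is the strongly convergent series $\sum_{l\ge0}\mathcal R(\mathcal J\mathcal R)^l$. Here $\mathcal R$ is the resolvent at $1$ of $\rho\mapsto\mathsf K\rho+\rho\mathsf K^*$, and $\mathcal J\rho=h^{-1}\sum L_j\rho L_j^*$. Finite matrices in the number basis are dense in $\cS$ and the generator is closed, so Assumption \ref{as:wp} holds.

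The invariance of $H_0$ gives $x\cdot F(x)=-\kappa|x|^2/2+O(|x|)$. Hence large balls satisfy Assumption \ref{as:trap}.

\subsection{Localization of Stationary States}
Let $\rho$ be stationary. The partial sums $\rho_l$ of the resolvent series applied to $\rho$ converge to $\rho$ and satisfy $\rho_l=\mathcal R(\rho+\mathcal J\rho_{l-1})$. Apply $\mathcal R^{-1}$, take the trace against $\Pi_m$, and let $l\to\infty$. This gives $\tr(\rho\,\cL'\Pi_m)=0$. If $\pi_m$ is the probability of $m$ photons, it follows that
\[
\big|\kappa(\nu+1)(m+1)\pi_{m+1}-\kappa\nu(m+n)\pi_m\big|\le C\sqrt{(m+1)/h}\,\sqrt{\pi_m\pi_{m+1}} .
\]
For a large constant $R$ and all $m\ge R/h$, we obtain $(\nu+\frac78)\pi_{m+1}\le(\nu+\frac14)\pi_m$. So the probability of more than $2R/h$ photons is negligible. Under $Q_\rho$, the law of $|z|^2/2h$ is the mixture of the Gamma$(m+n)$ laws with weights $\pi_m$. By Chernoff's bound, $Q_\rho(|z|^2>6R)$ is negligible.

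\subsection{The Kerr Resonator}
Equilibria correspond to solutions $\iota=|a|^2$ of $f^2=\iota\big((\Delta-\iota)^2+\kappa^2/4\big)$. The linearization has trace $-\kappa$, and its determinant is the derivative of the right side in $\iota$. For $f\in(f_-,f_+)$ there are thus two sinks $e_1,e_2$ and a saddle $e_0$. As $f$ approaches an endpoint, one sink, which we call $e_1$, merges with $e_0$. The other remains hyperbolic.

Since $\operatorname{div}F=-\kappa$, there are no periodic or homoclinic orbits. By the Poincar\'e--Bendixson theorem, the plane is the disjoint union of $\cB_1$, $\cB_2$ and the stable manifold $W^s$ of $e_0$. If both unstable branches of $e_0$ led to $e_1$, then $\cB_1\cup W^s$ would be open and the plane would be disconnected. So one branch leads to $e_2$. Hence $W^s\subset\overline{\cB_2}$, and $U\setminus\cB_1\subset\overline{\cB_2}$.

By the remark that ends Section \ref{sec:main}, the constants $r,c,C$ can be kept fixed for $f$ near the endpoint. Then \eqref{eq:quad} gives $V_1\le I(e_1,e_0)\le C|e_1-e_0|^2$, which tends to zero. Since $e_2$ remains a hyperbolic sink, there is a fixed $\eta>0$ such that pseudo-orbits from $e_2$ with steps of size at most $\eta$ stay in $\cB_2$. So $V_2\ge\eta^2/C$, and $V_1<\min(V_2,c)$ for $f$ close enough to the endpoint. \qed

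\end{document}
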